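\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathit{id}}
\newcommand{\nw}{\mathit{nw}}
\newcommand{\co}{\colon}

\begin{document}

\title{Spaces Homeomorphic to their Function Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pointwise convergence, iterated function spaces, recursive domain equations}

\begin{abstract}
We construct, in ZFC, a Tychonoff space $X$ which is homeomorphic to the space $C_p(X)$ of its continuous real-valued functions with the topology of pointwise convergence. Every Tychonoff space is a closed subspace of such a space, and there is one of network weight $\aleph_1$. This size is the least possible: no separable space, and no Lindel\"of $\Sigma$-space, can even be mapped continuously onto its function space. For iterated function spaces the answer depends on parity. The equation $X\cong C_p^n(X)$ has a solution with a countable network if and only if $n$ is even. The construction adapts the inverse limit method of domain theory. That method does not reach a solution at countable limit ordinals, and we show how to restart it there from a pair of spaces, each of which is the function space of the other.
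\end{abstract}

\maketitle

\section*{Introduction}

In 1972 Scott showed that a non-trivial topological space can be homeomorphic to its own space of continuous self-maps~\cite{Scott}. His method also solves the equation $D\cong C(D,R)$ for any continuous lattice $R$ of values. One iterates the function space construction, connects the iterates by embeddings and retractions, and passes to the limit. The method depends on suprema of increasing chains, and the non-trivial spaces it produces are not even $T_1$.

This paper is about the same equation for the classical function spaces of general topology, where the values are real numbers. If evaluation is jointly continuous there is no solution. Given a continuous surjection $h$ from $X$ onto its function space, the function $x\mapsto h(x)(x)+1$ would be continuous and different from every $h(x)$; this is Cantor's argument in the form given by Lawvere~\cite{Lawvere}. For the space $C_p(X)$ with the topology of pointwise convergence, evaluation is in general only separately continuous, and the argument does not apply. So we ask:
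\begin{center}
\emph{Is there a Tychonoff space $X$ homeomorphic to $C_p(X)$?}
\end{center}
Equivalently, can two consecutive terms of the sequence $Z$, $C_p(Z)$, $C_p(C_p(Z)),\ldots$ be homeomorphic?

The familiar spaces are quickly excluded. The space $C_p(X)$ is never compact for non-empty $X$, and it is metrizable only for countable $X$. On the other hand, the basic cardinal invariants give no obstruction in general, since $C_p$ preserves the network weight and interchanges the density with the $i$-weight~\cite{Arh92}.

The topological classification of function spaces is a central theme of the theory developed by Arhangel'skii and his school~\cite{Arh90,Arh92}. One question of the same kind, whether $C_p(X)$ is homeomorphic to its square for every infinite metrizable $X$, was answered negatively by Krupski and Marciszewski~\cite{KM}. The work closest to ours concerns properties which persist along the sequence of iterated function spaces. Sokolov proved that all iterates over a Corson compact space are Lindel\"of~\cite{Sokolov}. Okunev proved that all iterates are Lindel\"of $\Sigma$-spaces once $Z$ and $C_p(Z)$ are~\cite{Okunev}, and Tkachuk showed that among the iterates this property depends only on parity~\cite{Tkachuk}. These results do not decide whether the iterates can be homeomorphic, and we know of no earlier answer to the question above.

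We answer it positively and determine the least size of a solution. Writing $C_p^n$ for the $n$-th iterate of $C_p$, we prove the following in ZFC.
\begin{enumerate}
\item Every Tychonoff space $Z$ is a closed subspace of a space $X\cong C_p(X)$ of network weight at most $\nw(Z)+\aleph_1$ (Theorem~\ref{thm:main}).
\item For even $n$, every Tychonoff space $Z$ is a closed subspace of a space $M\cong C_p^n(M)$ of the same network weight as $Z$ (Theorem~\ref{thm:even}).
\item For odd $n$, no separable space and no Lindel\"of $\Sigma$-space $X$ can be mapped continuously onto $C_p^n(X)$ (Theorem~\ref{thm:odd}).
\end{enumerate}

Several ideas in the proofs come from domain theory. The successor step of our construction is Scott's~\cite{Scott,SP}. At a limit step we follow Freyd~\cite{Freyd90,Freyd92} in replacing a contravariant equation by a pair of equations in two unknowns. As in Pitts' treatment of relations on recursive domains~\cite{Pitts}, we solve the pair with the Knaster--Tarski theorem, and find that one component is contained in the other. In domain theory the proof ends by showing that the two components are equal. By (3) this cannot happen for separable spaces. The new step is that the \emph{product} of the two components is a retract of its own function space, compatibly with all earlier stages. This allows the iteration to go on, and a classical factorization lemma shows that it closes at $\omega_1$. The proof of (3) is a diagonal argument in which a fixed point of the Hilbert cube takes the place of self-application.

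\subsection*{Outline}
Section~\ref{sec:prelim} collects the facts about function spaces that we use. Section~\ref{sec:approx} introduces approximate solutions and chains of them. In Section~\ref{sec:solving} we treat limit stages and prove the two existence theorems, and Section~\ref{sec:small} contains the negative results.

\section{Function spaces}\label{sec:prelim}

In this section we fix notation and recall some standard results. All spaces are Tychonoff.

\subsection{Notation and standard facts}

The space $C_p(S)$ is the subspace of $\R^S$ consisting of the continuous functions. Thus a map into $C_p(S)$ is continuous if and only if its composite with the evaluation at each point of $S$ is continuous. A continuous map $f\co S\to S'$ induces a continuous map
\[f^*\co C_p(S')\to C_p(S),\qquad f^*(\varphi)=\varphi\circ f.\]
We put $C_p^0(S)=S$ and $C_p^{n+1}(S)=C_p(C_p^n(S))$. A subspace is \emph{$C$-embedded} if every continuous real function on it extends continuously to the whole space.

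A \emph{network} for $S$ is a family $\mathcal N$ of subsets such that whenever $U$ is a neighbourhood of $x$, there is $N\in\mathcal N$ with $x\in N\subseteq U$. The network weight $\nw(S)$ and the density $d(S)$ are the least infinite cardinals bounding the size of some network and of some dense set, respectively. Clearly $d(S)\le\nw(S)$.

A space $S$ is a \emph{Lindel\"of $\Sigma$-space} if it has a cover $\mathcal K$ by compact sets and a countable family $\mathcal N$ of subsets with the following property: if $K\in\mathcal K$ and $U\supseteq K$ is open, then $K\subseteq N\subseteq U$ for some $N\in\mathcal N$. This class contains the $\sigma$-compact spaces and the spaces with a countable network. It is closed under continuous images and closed subspaces.

We use the following known results. For the first three see Chapters 0 and I of~\cite{Arh92}; the last is Okunev's theorem~\cite{Okunev}.
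\begin{itemize}
\item[(F1)] The map $\delta\co S\to C_p^2(S)$ given by $\delta(s)(\varphi)=\varphi(s)$ is a closed embedding.
\item[(F2)] $\nw(C_p(S))=\nw(S)$.
\item[(F3)] $d(C_p^2(S))=d(S)$. This combines the equalities $d(C_p(S))=iw(S)$ and $iw(C_p(S))=d(S)$, where $iw$ is the least infinite bound on the weight of a coarser Tychonoff topology.
\item[(F4)] If $S$ and $C_p(S)$ are Lindel\"of $\Sigma$-spaces, then so is $C_p^n(S)$ for every $n$.
\end{itemize}

\subsection{Dependence on countably many coordinates}

The next lemma is a form of the classical factorization theorem~\cite[Chapter~0]{Arh92}. We include the short proof.

\begin{lem}\label{lem:factor}
Let $S$ be a dense subspace of $\R^I$ and let $\varphi\co S\to\R$ be continuous. There is a countable set $B\subseteq I$ such that $\varphi(x)=\varphi(y)$ whenever $x,y\in S$ agree on $B$.
\end{lem}

\begin{proof}
For each rational $q$ choose an open set $O_q\subseteq\R^I$ with $O_q\cap S=\{x:\varphi(x)<q\}$. Let $W_q$ be the union of a maximal disjoint family of non-empty basic open subsets of $O_q$. The sets $W_q$, $O_q$ and $O_q\cap S$ have the same closure. Each of the families is countable, because $\R^I$ satisfies the countable chain condition. Let $B$ be the countable set of coordinates restricted by their members. Then membership in $\overline{W_q}$ depends only on the coordinates in $B$.

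Suppose $x,y\in S$ agree on $B$ and $\varphi(x)<q$. Then $x\in\overline{W_q}$, so $y\in\overline{W_q}=\overline{O_q\cap S}$, and so $\varphi(y)\le q$. It follows that $\varphi(y)\le\varphi(x)$, and the converse inequality holds by symmetry.
\end{proof}

\section{Approximate solutions}\label{sec:approx}

In this section we consider spaces which are retracts of their function spaces, and describe the union of a chain of such spaces.

\subsection{Extensions}

\begin{defi}\label{def:approx}
An \emph{approximate solution} is a space $D$ together with continuous maps $e\co D\to C_p(D)$ and $\pi\co C_p(D)\to D$ such that $\pi\circ e=\id$. An \emph{extension} from $(D,e,\pi)$ to $(D',e',\pi')$ is a pair of continuous maps $i\co D\to D'$ and $r\co D'\to D$ such that
\begin{equation}\label{eq:ext}
r\circ i=\id,\qquad e'\circ i=r^*\circ e,\qquad r\circ\pi'=\pi\circ i^*.
\end{equation}
\end{defi}

An approximate solution is non-empty, since $C_p(D)$ is. The last two equations of \eqref{eq:ext} say that $(i,r)$ is a map of dialgebras in the sense of Freyd. If $(i,r)$ and $(i',r')$ are consecutive extensions, then $(i'\circ i,\,r\circ r')$ is an extension.

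\begin{lem}\label{lem:start}
Every space $Z$ is a closed $C$-embedded subspace of an approximate solution $D$ with $\nw(D)=\nw(Z)$.
\end{lem}

\begin{proof}
Put $U=C_p(Z)$, $V=C_p(U)$ and $D=V\times U$. Writing $0$ for the zero function in both $U$ and $V$, define
\begin{align*}
e(v,u)(v',u')&=v(u')+v'(u),\\
\pi(\varphi)&=\bigl(u'\mapsto\varphi(0,u'),\ \ z\mapsto\varphi(\delta(z),0)-\varphi(0,0)\bigr).
\end{align*}
The first expression is continuous in $(v',u')$ for fixed $(v,u)$, and in $(v,u)$ for fixed $(v',u')$. So $e$ is a continuous map into $C_p(D)$. The map $\pi$ is clearly continuous. For $\varphi=e(v,u)$ we have $\varphi(0,u')=v(u')$ and $\varphi(\delta(z),0)=v(0)+u(z)$, so $\pi(\varphi)=(v,u)$.

By (F1), $z\mapsto(\delta(z),0)$ is a closed embedding of $Z$ in $D$. A function $u\in C_p(Z)$ extends along it to $(v',u')\mapsto v'(u)$. The statement about network weight follows from (F2).
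\end{proof}

\begin{lem}\label{lem:succ}
If $(D,e,\pi)$ is an approximate solution, then so is its \emph{successor} $(C_p(D),\pi^*,e^*)$, and $(e,\pi)$ is an extension from the first to the second.
\end{lem}

\begin{proof}
We have $e^*\circ\pi^*=(\pi\circ e)^*=\id$. The first equation of \eqref{eq:ext} is $\pi\circ e=\id$, and in the other two the left and right hand sides are the same expression.
\end{proof}

\subsection{Chains}\label{sec:chains}

\begin{defi}
A \emph{chain} of length $\lambda$ consists of approximate solutions $(D_\alpha,e_\alpha,\pi_\alpha)$ for $\alpha<\lambda$, and extensions $(i_{\alpha\beta},r_{\alpha\beta})$ from $D_\alpha$ to $D_\beta$ for $\alpha\le\beta<\lambda$. These are required to be identities for $\alpha=\beta$ and to be compatible with composition. Moreover, if $\alpha+1<\lambda$, then $D_{\alpha+1}$ is the successor of $D_\alpha$, with the extension of Lemma~\ref{lem:succ}.
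\end{defi}

Fix a chain whose length $\lambda$ is a limit ordinal. We regard the injections $i_{\alpha\beta}$ as inclusions and write $A$ for the set $\bigcup_{\alpha<\lambda}D_\alpha$. If $a,b\in D_\alpha$ and $\alpha\le\beta$, then by \eqref{eq:ext}
\[e_\beta(a)(b)=e_\alpha(a)(r_{\alpha\beta}(b))=e_\alpha(a)(b).\]
So each $a\in A$ determines a function $\bar a\co A\to\R$, whose restriction to $D_\alpha$ is $e_\alpha(a)$ for all $\alpha$ with $a\in D_\alpha$. Define the space
\[T=\{t\in\R^A : t|_{D_\alpha}\text{ is continuous for all }\alpha<\lambda\}\]
with the topology inherited from $\R^A$, and define continuous maps
\[r_\alpha\co T\to D_\alpha,\qquad r_\alpha(t)=\pi_\alpha(t|_{D_\alpha}).\]

Each $\bar a$ lies in $T$. The map $a\mapsto\bar a$ is continuous on each $D_\alpha$, because for $b\in D_\beta$ with $\beta\geq\alpha$ the value $\bar a(b)=e_\beta(a)(b)$ is continuous in $a\in D_\alpha$. For $a\in D_\alpha$ we have $r_\alpha(\bar a)=\pi_\alpha(e_\alpha(a))=a$. Hence $a\mapsto\bar a$ is injective, and from now on \emph{we identify $a$ with $\bar a$}. Then $A\subseteq T$, each $D_\alpha$ is a subspace of $T$, and $r_\alpha$ is a retraction onto it.

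\begin{lem}\label{lem:threads}
Let $\alpha\le\beta<\lambda$.
\begin{enumerate}
\item $r_{\alpha\beta}\circ r_\beta=r_\alpha$.
\item For $t\in T$, the element $r_{\alpha+1}(t)$ of $D_{\alpha+1}=C_p(D_\alpha)$ is $t|_{D_\alpha}$.
\item As a function on $A$, an element $a\in D_\alpha$ is the restriction of $e_\alpha(a)\circ r_\alpha$, and an element $\varphi\in D_{\alpha+1}=C_p(D_\alpha)$ is the restriction of $\varphi\circ r_\alpha$.
\item For distinct $t_1,\ldots,t_k\in T$ and any $c_1,\ldots,c_k\in\R$ there are $\gamma<\lambda$ and $\varphi\in C_p(D_\gamma)$ with $\varphi(r_\gamma(t_l))=c_l$ for all $l$.
\end{enumerate}
In particular, $A$ is dense in $\R^A$.
\end{lem}

\begin{proof}
Part (1) is the third equation of \eqref{eq:ext} applied to $t|_{D_\beta}$. Part (2) holds because $\pi_{\alpha+1}=e_\alpha^*$, and $e_\alpha$ is the inclusion of $D_\alpha$ in $D_{\alpha+1}$.

For (3), let $b\in D_\beta$. By (1) we have $r_\alpha(b)=r_{\alpha\beta}(b)$, and so
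\[a(b)=e_\beta(a)(b)=e_\alpha(a)(r_{\alpha\beta}(b))=e_\alpha(a)(r_\alpha(b)).\]
As $\beta\ge\alpha$ was arbitrary, this proves the first statement. Applying it to $\varphi\in D_{\alpha+1}$ gives the second, since
\[e_{\alpha+1}(\varphi)\circ r_{\alpha+1}=\varphi\circ\pi_\alpha\circ r_{\alpha+1}=\varphi\circ r_\alpha.\]

For (4), choose $\xi$ such that the restrictions $t_l|_{D_\xi}$ are distinct, and put $\gamma=\xi+1$. By (2) the points $r_\gamma(t_l)$ are distinct, and $\varphi$ exists because $D_\gamma$ is Tychonoff. The final statement follows from (3), and from (4) applied to points of $A$.
\end{proof}

\section{Solving the equations}\label{sec:solving}

In this section we show that a chain of limit length can always be continued, and that a chain of length $\omega_1$ gives a solution. In the first three subsections we fix a chain of limit length $\lambda$ and keep the notation of Section~\ref{sec:chains}.

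\subsection{Completions of a chain}

We shall look for a solution among the spaces lying between $A$ and $T$. Both the underlying set and the topology are allowed to vary.

\begin{defi}
A \emph{completion} is a Tychonoff space $S$ such that
\begin{enumerate}
\item $A\subseteq S\subseteq T$ as sets;
\item the inclusions $D_\alpha\to S$ and $S\to T$ are continuous;
\item $A$ is dense in $S$.
\end{enumerate}
We write $S\le S'$ if $S\subseteq S'$ and the inclusion is continuous.
\end{defi}

\begin{lem}\label{lem:lattice}
The completions form a complete lattice.
\end{lem}

\begin{proof}
They form a partially ordered set, so it suffices to construct the join of a possibly empty family $(S_j)_j$. Let $S=A\cup\bigcup_jS_j$. Let $\mathcal F$ be the set of real functions on $S$ whose restrictions to all the $D_\alpha$ and all the $S_j$ are continuous, and give $S$ the weakest topology making the members of $\mathcal F$ continuous.

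The inclusions of the $D_\alpha$ and the $S_j$ in $S$ are continuous. The functions $t\mapsto t(a)$ for $a\in A$ belong to $\mathcal F$, so $S\to T$ is continuous and $S$ is Tychonoff. The set $A$ is dense in each $S_j$, and hence in $S$. So $S$ is a completion and an upper bound.

If $S'$ is another upper bound, then $S\subseteq S'$ and every continuous real function on $S'$ restricts to a member of $\mathcal F$. Since $S'$ is Tychonoff, $S\le S'$.
\end{proof}

Let $S$ be a completion. Restriction to $A$ maps $C_p(S)$ into $T$ by condition (2), and it is injective by condition (3). We write $S^\vee$ for its image, \emph{with the topology of $C_p(S)$}. Thus $S^\vee$ consists of those $t\in T$ which extend continuously to $S$. For $t\in S^\vee$ and $s\in S$ we write $t(s)$ for the value of this extension at $s$.

\begin{lem}\label{lem:dual}
If $S$ is a completion, then so is $S^\vee$. If $S\le S'$, then $S'^\vee\le S^\vee$, and the inclusion is given by restricting functions from $S'$ to $S$.
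\end{lem}

\begin{proof}
By Lemma~\ref{lem:threads}(3), an element $a\in D_\alpha$ extends to the continuous function $s\mapsto e_\alpha(a)(r_\alpha(s))$ on $S$. So $A\subseteq S^\vee$. For fixed $s$ this value is continuous in $a$, so $D_\alpha\to S^\vee$ is continuous. The inclusion $S^\vee\to T$ is continuous because $A\subseteq S$. Finally, an element $\varphi\in D_{\gamma+1}$ extends to $\varphi\circ r_\gamma$, and by Lemma~\ref{lem:threads}(4) these functions take arbitrary values on any finite subset of $S$. So $A$ is dense in $S^\vee$.

If $S\le S'$, then restriction is a continuous map $C_p(S')\to C_p(S)$, and it does not change the values of a function on $A$. This proves the second statement.
\end{proof}

The operation $S\mapsto S^{\vee\vee}$ is therefore monotone, and the Knaster--Tarski theorem~\cite{Tarski} applies to it.

\begin{prop}\label{prop:pair}
There are completions $M\le Y$ with $M^\vee=Y$ and $Y^\vee=M$. Moreover, $M$ satisfies the following induction principle: if $G$ is a completion with $G^{\vee\vee}\le G$, then $M\le G$.
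\end{prop}

\begin{proof}
Let $M$ be the least completion with $M^{\vee\vee}\le M$. By the Knaster--Tarski theorem it exists and satisfies $M^{\vee\vee}=M$. Put $Y=M^\vee$. Then $Y^\vee=M$ and $Y^{\vee\vee}=M^\vee=Y$, so $M\le Y$ by the induction principle.
\end{proof}

We fix this pair, and identify $M$ with $C_p(Y)$ and $Y$ with $C_p(M)$. For $m,m'\in M$ the expression $m(m')$ has two readings: we may regard either $m$ or $m'$ as an element of $Y$. They agree by the last statement of Lemma~\ref{lem:dual}, applied to $M\le Y$.

\subsection{The size of the least completion}

The lattice of completions gives no direct control over network weight. We obtain it from the induction principle, using the usual networks for function spaces~\cite{Michael} on both sides at once.

\begin{prop}\label{prop:network}
Suppose $\lambda$ is countable and $\nw(D_\alpha)\le\kappa$ for all $\alpha<\lambda$. Then $\nw(M)\le\kappa$ and $\nw(Y)\le\kappa$.
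\end{prop}

\begin{proof}
In this proof an interval is an open interval with rational endpoints. Fix networks $\mathcal N_\alpha$ of size at most $\kappa$ for the spaces $D_\alpha$. Let $\mathcal P$ and $\mathcal Q$ be the least families of subsets of $Y$ and of $M$, respectively, which are closed under finite intersections (including the empty one) and satisfy the following for all intervals $I$:
\begin{itemize}
\item $Y\cap r_\alpha^{-1}(N)\in\mathcal P$ for $\alpha<\lambda$ and $N\in\mathcal N_\alpha$;
\item $[P,I]=\{m\in M: m(P)\subseteq I\}\in\mathcal Q$ for $P\in\mathcal P$;
\item $[Q,I]=\{y\in Y: y(Q)\subseteq I\}\in\mathcal P$ for $Q\in\mathcal Q$.
\end{itemize}
Both families have size at most $\kappa$. Call $m\in M$ \emph{good} if for every $y\in Y$ and every interval $I$ containing $m(y)$ there is $P\in\mathcal P$ with $y\in P$ and $m(P)\subseteq I$.

We first observe that
\begin{equation}\label{eq:good}
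\text{if $U$ is a neighbourhood of a good $m$, then $m\in Q\subseteq U$ for some $Q\in\mathcal Q$.}
\end{equation}
Indeed, since $M=C_p(Y)$, we may assume that $U=\{m': m'(y_l)\in I_l\text{ for }l\le k\}$. Choose $P_l\in\mathcal P$ with $y_l\in P_l$ and $m(P_l)\subseteq I_l$, and take $Q=\bigcap_l[P_l,I_l]$.

Let $G$ be the subspace of $M$ consisting of the good points. An element $a\in D_\alpha$ acts on $Y$ as $e_\alpha(a)\circ r_\alpha$. Given $y$ and $I$ with $a(y)\in I$, there is $N\in\mathcal N_\alpha$ containing $r_\alpha(y)$ which $e_\alpha(a)$ maps into $I$, and then $P=Y\cap r_\alpha^{-1}(N)$ is as required. So $A\subseteq G$, and hence $G$ is a completion with $G\le M$. By Lemma~\ref{lem:dual} we get $Y\le G^\vee$ and $G^{\vee\vee}\le M$.

We claim that every $m\in G^{\vee\vee}$ is good. As a function on $Y$, such an $m$ is the restriction of a continuous function on $G^\vee=C_p(G)$. So if $m(y)\in I$, there are $g_1,\ldots,g_k\in G$ and intervals $J_l$ containing $y(g_l)$ such that, for all $y'\in Y$,
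\[y'(g_l)\in J_l\text{ for all }l\quad\text{implies}\quad m(y')\in I.\]
The function $y$ is continuous on $M$ and the $g_l$ are good, so by \eqref{eq:good} there are $Q_l\in\mathcal Q$ with $g_l\in Q_l$ and $y(Q_l)\subseteq J_l$. The set $P=\bigcap_l[Q_l,J_l]$ belongs to $\mathcal P$, contains $y$ and satisfies $m(P)\subseteq I$. This proves the claim.

Thus the continuous inclusion $G^{\vee\vee}\to M$ takes values in the subspace $G$, which means that $G^{\vee\vee}\le G$. By the induction principle every point of $M$ is good. Now \eqref{eq:good} says that $\mathcal Q$ is a network for $M$, and the bound for $Y=C_p(M)$ follows from (F2).
\end{proof}

This already settles the case of an even number of iterations.

\begin{thm}\label{thm:even}
Every space $Z$ is a closed $C$-embedded subspace of a space $M$ with $\nw(M)=\nw(Z)$ and $M\cong C_p^2(M)$. Consequently $M\cong C_p^n(M)$ for all even $n$.
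\end{thm}

\begin{proof}
Let $D_0$ be given by Lemma~\ref{lem:start}, and form a chain of length $\omega$ by taking successors. By (F2) all its members have network weight $\nw(Z)$. The space $M$ of Proposition~\ref{prop:pair} satisfies $M=M^{\vee\vee}\cong C_p^2(M)$, and $\nw(M)\le\nw(Z)$ by Proposition~\ref{prop:network}. The map $r_0$ retracts $M$ onto $D_0$, so $D_0$ is closed and $C$-embedded in $M$. The same then holds for $Z$, which also gives $\nw(Z)\le\nw(M)$.
\end{proof}

\subsection{Continuing a chain}

If $M$ and $Y$ were equal we would have a solution. In general they are not, and we combine them into a new approximate solution. The idea is to place disjoint copies of $M$ and $Y$ inside $M\times Y$. A function on the product then restricts to a function on $Y$ and a function on $M$, that is, to a point of $M\times Y$.

\begin{prop}\label{prop:restart}
The space $D_\lambda=M\times Y$ can be made an approximate solution which continues the given chain to a chain of length $\lambda+1$.
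\end{prop}

\begin{proof}
Fix a point $o\in A$. For $c\in\R$ let $\underline c\in M=C_p(Y)$ be the constant function with value $c$. Define maps
\begin{align*}
j&\co M\to D_\lambda, & j(m)&=(m,m),\\
k&\co Y\to D_\lambda, & k(y)&=\bigl(\underline{y(o)+1},\,y\bigr),\\
\theta&\co D_\lambda\to\R, & \theta(m,y)&=m(o)-y(o).
\end{align*}
They are continuous, the first because $M\le Y$. We have $\theta\circ j=0$ and $\theta\circ k=1$. Now put
\begin{align*}
e_\lambda(m,y)(m',y')&=m(y')+\bigl(1-\theta(m',y')\bigr)\bigl(y(m')-m(m')\bigr),\\
\pi_\lambda(\varphi)&=(\varphi\circ k,\ \varphi\circ j)\in C_p(Y)\times C_p(M)=D_\lambda.
\end{align*}
The terms $m(y')$, $y(m')$ and $m(m')$ are evaluations in $M=C_p(Y)$ or in $Y=C_p(M)$, composed in the last case with the inclusion $M\to Y$. Each is therefore continuous in $(m',y')$ for fixed $(m,y)$, and in $(m,y)$ for fixed $(m',y')$. So $e_\lambda$ is a continuous map $D_\lambda\to C_p(D_\lambda)$, and $\pi_\lambda=(k^*,j^*)$ is continuous too. Moreover
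\begin{align*}
e_\lambda(m,y)(k(y'))&=m(y'),\\
e_\lambda(m,y)(j(m'))&=m(m')+y(m')-m(m')=y(m'),
\end{align*}
which shows that $\pi_\lambda\circ e_\lambda=\id$.

For $\alpha<\lambda$ define continuous maps by
\[i_{\alpha\lambda}(a)=j(a)=(a,a),\qquad r_{\alpha\lambda}(m,y)=r_\alpha(y).\]
They are compatible with the maps of the chain by Lemma~\ref{lem:threads}(1), and it remains to check the three equations \eqref{eq:ext}. The first holds because $r_\alpha$ is a retraction onto $D_\alpha$. For the second, let $a\in D_\alpha$. The last factor in the definition of $e_\lambda(a,a)$ vanishes, so
\[e_\lambda(a,a)(m',y')=a(y')=e_\alpha(a)(r_\alpha(y'))=e_\alpha(a)(r_{\alpha\lambda}(m',y')).\]
For the third, let $\varphi\in C_p(D_\lambda)$. Then
\[r_{\alpha\lambda}(\pi_\lambda(\varphi))=r_\alpha(\varphi\circ j)=\pi_\alpha\bigl((\varphi\circ j)|_{D_\alpha}\bigr)=\pi_\alpha(\varphi\circ i_{\alpha\lambda}),\]
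as required.
\end{proof}

\subsection{The equation $X\cong C_p(X)$}

We can now prove the main result.

\begin{thm}\label{thm:main}
Every Tychonoff space $Z$ is a closed $C$-embedded subspace of a Tychonoff space $X$ such that $X$ is homeomorphic to $C_p(X)$ and $\nw(X)\le\nw(Z)+\aleph_1$.
\end{thm}

\begin{proof}
Construct a chain of length $\omega_1$ by recursion, using Lemma~\ref{lem:start} at $0$, Lemma~\ref{lem:succ} at successor ordinals and Proposition~\ref{prop:restart} at limit ordinals. By induction, using (F2) and Proposition~\ref{prop:network}, we have $\nw(D_\alpha)\le\nw(Z)$ for all $\alpha<\omega_1$.

Apply Section~\ref{sec:chains} with $\lambda=\omega_1$, and let $X$ be the set $A$ with the topology inherited from $T$. Thus the points of $X$ are identified with real functions on $X$, and $X$ carries the topology of pointwise convergence. It suffices to show that these functions are exactly the continuous ones.

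Every element of $X$ is continuous on $X$ by Lemma~\ref{lem:threads}(3). Conversely, let $\varphi\co X\to\R$ be continuous. By Lemma~\ref{lem:threads}, $X$ is dense in $\R^A$, so by Lemma~\ref{lem:factor} the value $\varphi(x)$ depends only on the restriction of $x$ to some countable set $B\subseteq A$. Choose $\alpha<\omega_1$ with $B\subseteq D_\alpha$.

Let $x\in X$. By parts (2) and (3) of Lemma~\ref{lem:threads}, the point $r_{\alpha+1}(x)\in X$ is the function $(x|_{D_\alpha})\circ r_\alpha$ on $A$. This function agrees with $x$ on $D_\alpha$, and hence on $B$. It follows that
\[\varphi(x)=\psi(r_{\alpha+1}(x))\quad\text{for all }x\in X,\qquad\text{where }\psi=\varphi|_{D_{\alpha+1}}.\]
Now $\psi$ is an element of $C_p(D_{\alpha+1})=D_{\alpha+2}\subseteq X$, and by Lemma~\ref{lem:threads}(3) the function on $X$ with which it is identified is $\varphi$. So $X\cong C_p(X)$.

The space $X$ is the union of its $\aleph_1$ subspaces $D_\alpha$, and the union of networks for these is a network for $X$. This gives the bound on $\nw(X)$. Finally, $D_0$ is a retract of $X$, so $Z$ is closed and $C$-embedded in $X$.
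\end{proof}

\begin{rem}
A homeomorphism $h\co X\to C_p(X)$ induces an isomorphism of topological algebras $h^*\co C_p^2(X)\to C_p(X)$. So the locally convex space $E=C_p(X)$ is linearly homeomorphic to $C_p(E)$, and to all its further iterates.
\end{rem}

\section{Small spaces}\label{sec:small}

In this section we show that the uncountable length of the construction cannot be avoided, and that Theorem~\ref{thm:even} fails for every odd number of iterations.

\subsection{A diagonal argument}

The idea is to find a function $z$ whose value at each point is the reciprocal of the distance from that point to $z$ itself. If $z$ is not named by a point of the space, then it is continuous. If it is named by a point, then it is unbounded near that point.

We state the argument for a cycle of spaces. Throughout this section $n$ is odd and indices are taken modulo $n$. We are given spaces $X_i$ and continuous maps
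\[h_i\co X_{i+1}\to C_p(X_i).\]

\begin{lem}\label{lem:diagonal}
Let $A_i\subseteq X_i$ be countable sets. Then there are an index $i$ and a function $\varphi\in C_p(X_i)$ such that $h_i(x)|_{A_i}\neq\varphi|_{A_i}$ for all $x$ in the closure of $A_{i+1}$.
\end{lem}

\begin{proof}
Suppose not. In particular all the $A_i$ are non-empty. Let $K_i=[-\infty,\infty]^{A_i}$, and choose a metric $d_i$ inducing its topology. For $x\in X_{i+1}$ write $\hat x=h_i(x)|_{A_i}$; this is a continuous map $X_{i+1}\to K_i$. Define a self-map $\Phi$ of $\prod_iK_i$ by
\[\Phi(z)_{i+1}(a)=\frac{1}{d_i(\hat a,z_i)}\qquad(a\in A_{i+1}),\]
where $1/0=\infty$. Each coordinate of $\Phi$ is continuous. The space $\prod_iK_i$ is a finite-dimensional cube or the Hilbert cube, so by the theorems of Brouwer and Schauder~\cite{Schauder}, $\Phi$ has a fixed point $z$.

Let $R_i$ be the statement that $z_i$ is the restriction of a continuous real-valued function on $X_i$. We show that $R_{i+1}$ holds if and only if $R_i$ fails. This is impossible since $n$ is odd.

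Suppose $R_i$ fails. Then $\hat x\neq z_i$ for all $x\in X_{i+1}$. So $x\mapsto 1/d_i(\hat x,z_i)$ is a continuous real-valued function on $X_{i+1}$. Its restriction to $A_{i+1}$ is $z_{i+1}$, and thus $R_{i+1}$ holds.

Suppose $R_i$ and $R_{i+1}$ both hold. By our assumption there is $x_0$ in the closure of $A_{i+1}$ with $\hat x_0=z_i$. Let $\varphi\in C_p(X_{i+1})$ extend $z_{i+1}$. Since $\varphi$ takes finite values, we have
\[\varphi(x)\cdot d_i(\hat x,z_i)=1\]
for all $x\in A_{i+1}$. By continuity this also holds for $x=x_0$, where the left hand side is $0$. This is a contradiction.
\end{proof}

For separable spaces we shall take the sets $A_i$ to be dense. For Lindel\"of $\Sigma$-spaces we find suitable sets by a standard closing-off argument.

\begin{lem}\label{lem:closing}
If all the $X_i$ are Lindel\"of $\Sigma$-spaces, then there are countable sets $A_i\subseteq X_i$ with the following property. For every $i$ and every $x\in X_{i+1}$ there is $x'$ in the closure of $A_{i+1}$ with $h_i(x')|_{A_i}=h_i(x)|_{A_i}$.
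\end{lem}

\begin{proof}
Let $\mathcal K_i$ and $\mathcal N_i$ witness that $X_i$ is a Lindel\"of $\Sigma$-space. Every subset of a finite power of $\R$ is separable. So, in $\omega$ steps, we can construct countable sets $A_i$ such that for each $i$, each finite $F\subseteq A_i$ and each $N\in\mathcal N_{i+1}$,
\begin{equation}\label{eq:closing}
\{h_i(a)|_F: a\in A_{i+1}\cap N\}\quad\text{is dense in}\quad\{h_i(x)|_F:x\in N\}.
\end{equation}

Let $x\in X_{i+1}$, and choose $K\in\mathcal K_{i+1}$ containing $x$. For finite $F\subseteq A_i$ and $\eta>0$, let $C_{F,\eta}$ be the closure of
\[\{a\in A_{i+1}: |h_i(a)(b)-h_i(x)(b)|<\eta\text{ for all }b\in F\}.\]
If $C_{F,\eta}$ were disjoint from $K$, it would be disjoint from some $N\in\mathcal N_{i+1}$ containing $K$. Since $x\in N$, this contradicts \eqref{eq:closing}. So the sets $K\cap C_{F,\eta}$ form a downward directed family of non-empty compact sets, and they have a common point $x'$. This point lies in the closure of $A_{i+1}$, and by continuity $h_i(x')$ agrees with $h_i(x)$ on $A_i$.
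\end{proof}

\subsection{Odd iterates}

\begin{thm}\label{thm:odd}
Let $n$ be odd, and let $X$ be separable or a Lindel\"of $\Sigma$-space. Then there is no continuous map from $X$ onto $C_p^n(X)$.
\end{thm}

\begin{proof}
Suppose $h$ is such a map. Put $X_i=C_p^i(X)$ for $0\le i<n$. Let $h_i$ be the identity for $i<n-1$, and let $h_{n-1}=h$. All the maps $h_i\co X_{i+1}\to C_p(X_i)$ are then surjective.

If $X$ is separable, then so is its image $C_p^n(X)$. By (F3), $X_i$ has the density of $X$ for even $i$, and that of $C_p^n(X)$ for odd $i$. So we can choose countable dense sets $A_i\subseteq X_i$. Lemma~\ref{lem:diagonal} now contradicts the surjectivity of the $h_i$.

If $X$ is a Lindel\"of $\Sigma$-space, then so is $C_p^n(X)$. As $n$ is odd, (F1) shows that $C_p(X)$ is homeomorphic to a closed subspace of $C_p^n(X)$. By (F4) all the $X_i$ are therefore Lindel\"of $\Sigma$-spaces. Take the sets $A_i$ from Lemma~\ref{lem:closing}. Since $h_i$ is surjective, every $\varphi\in C_p(X_i)$ agrees on $A_i$ with $h_i(x')$ for some $x'$ in the closure of $A_{i+1}$. This again contradicts Lemma~\ref{lem:diagonal}.
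\end{proof}

Combining the three theorems we obtain the exact size of the smallest solutions.

\begin{cor}
Let $n\ge1$. Among the spaces $X$ homeomorphic to $C_p^n(X)$, the least density and the least network weight are both $\aleph_0$ if $n$ is even, and both $\aleph_1$ if $n$ is odd. In each case they are attained by a space of cardinality $2^{\aleph_0}$.
\end{cor}

\begin{proof}
Apply Theorems~\ref{thm:even} and~\ref{thm:main} to a one-point space $Z$. A space homeomorphic to $C_p(X)$ in Theorem~\ref{thm:main} is homeomorphic to $C_p^n(X)$ for every $n$, and for odd $n$ the lower bound is Theorem~\ref{thm:odd}. A Hausdorff space with a countable network has at most $2^{\aleph_0}$ points, and the spaces constructed are unions of at most $\aleph_1$ such spaces. They have at least $2^{\aleph_0}$ points because of the constant functions.
\end{proof}

\section{Conclusion}

We have shown that a Tychonoff space can be homeomorphic to its space of continuous real functions with the pointwise topology, and that such spaces contain copies of all Tychonoff spaces. The solution of the equation differs from its counterpart in domain theory. After countably many steps one reaches a pair of mutually dual spaces, and for separable spaces the two cannot be equal. They can, however, be merged into a new approximation, and after $\omega_1$ such steps the approximations close up.

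We leave two questions open. The first is whether a space homeomorphic to $C_p(X)$ can be Lindel\"of; Theorem~\ref{thm:odd} only excludes Lindel\"of $\Sigma$-spaces. The second is whether the equation can be solved for the compact-open topology. The case $n=1$ of Theorem~\ref{thm:odd} applies to that topology as well, since it is finer than the pointwise one. The proof of Theorem~\ref{thm:main} does not carry over as it stands, because we do not know that a compact subset of the union of a chain is contained in a single stage.

\begin{thebibliography}{99}

\bibitem{Arh90} A.~V. Arhangel'skii. Problems in $C_p$-theory. In J.~van Mill and G.~M. Reed, editors, \emph{Open Problems in Topology}, pages 601--615. North-Holland, 1990.

\bibitem{Arh92} A.~V. Arhangel'skii. \emph{Topological Function Spaces}. Mathematics and its Applications 78. Kluwer, 1992.

\bibitem{Freyd90} P.~J. Freyd. Recursive types reduced to inductive types. In \emph{Proceedings of the Fifth IEEE Symposium on Logic in Computer Science}, pages 498--507, 1990.

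\bibitem{Freyd92} P.~J. Freyd. Remarks on algebraically compact categories. In \emph{Applications of Categories in Computer Science}, London Mathematical Society Lecture Note Series 177, pages 95--106. Cambridge University Press, 1992.

\bibitem{KM} M.~Krupski and W.~Marciszewski. A metrizable $X$ with $C_p(X)$ not homeomorphic to $C_p(X)\times C_p(X)$. \emph{Israel Journal of Mathematics} 214, 2016. arXiv:1503.04229.

\bibitem{Lawvere} F.~W. Lawvere. Diagonal arguments and cartesian closed categories. In \emph{Category Theory, Homology Theory and their Applications II}, Lecture Notes in Mathematics 92, pages 134--145. Springer, 1969.

\bibitem{Michael} E.~Michael. $\aleph_0$-spaces. \emph{Journal of Mathematics and Mechanics} 15:983--1002, 1966.

\bibitem{Okunev} O.~G. Okunev. On Lindel\"of $\Sigma$-spaces of continuous functions in the pointwise topology. \emph{Topology and its Applications} 49:149--166, 1993.

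\bibitem{Pitts} A.~M. Pitts. Relational properties of domains. \emph{Information and Computation} 127:66--90, 1996.

\bibitem{Schauder} J.~Schauder. Der Fixpunktsatz in Funktionalr\"aumen. \emph{Studia Mathematica} 2:171--180, 1930.

\bibitem{Scott} D.~S. Scott. Continuous lattices. In \emph{Toposes, Algebraic Geometry and Logic}, Lecture Notes in Mathematics 274, pages 97--136. Springer, 1972.

\bibitem{SP} M.~B. Smyth and G.~D. Plotkin. The category-theoretic solution of recursive domain equations. \emph{SIAM Journal on Computing} 11:761--783, 1982.

\bibitem{Sokolov} G.~A. Sokolov. On Lindel\"of spaces of continuous functions (in Russian). \emph{Matematicheskie Zametki} 39:887--894, 1986.

\bibitem{Tarski} A.~Tarski. A lattice-theoretical fixpoint theorem and its applications. \emph{Pacific Journal of Mathematics} 5:285--309, 1955.

\bibitem{Tkachuk} V.~V. Tkachuk. Behaviour of the Lindel\"of $\Sigma$-property in iterated function spaces. \emph{Topology and its Applications} 107:297--305, 2000.

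\end{thebibliography}

\end{document}
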